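\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Lda}{\Lambda}
\newcommand{\lda}{\lambda}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dn}{\partial_\nu^\sigma}
\newcommand{\calO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\capac}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{On the blow up rate of positive solutions to the fractional Yamabe equation near an arbitrary compact set}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate positive solutions of the fractional Yamabe equation near a compact set of arbitrary capacity. We then characterize the compact sets near which every solution obeys the scale invariant upper bound. Zero capacity is sufficient for this, but not necessary.
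\end{abstract}

\section{Introduction}

Caffarelli-Gidas-Spruck \cite{CGS} showed that positive solutions of $-\Delta u=u^{\frac{n+2}{n-2}}$ are asymptotically radial near an isolated singularity and grow at most like the distance to the power $-\frac{n-2}{2}$. Chen-Lin \cite{ChLin} extended the growth estimate to singular sets of zero Newtonian capacity.

This paper concerns the fractional Yamabe equation
\begin{equation}\label{eq:nl}
(-\Delta)^\sigma u=u^p\quad\text{in }\R^n\setminus\Lda,\qquad u>0\quad\text{a.e. in }\R^n,
\end{equation}
and its local version. Throughout, $n\ge2$, $0<\sigma<1$, $\Lda\subset B_{1/2}$ is a nonempty compact set, and
\[
N=n-2\sigma,\qquad \gamma=\frac N2,\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad d(x)=\dist(x,\Lda).
\]
Solutions of \eqref{eq:nl} belong to $C^2(\R^n\setminus\Lda)\cap L^1((1+|x|)^{-n-2\sigma}dx)$. We write $X=(x,t)\in\R^{n+1}$. Balls in $\R^n$ are denoted by $B_r$ and half balls in $\R^{n+1}_+$ by $\B_r^+$, with curved boundary $\pa''\B_r^+$. The local version of \eqref{eq:nl}, given by the extension of Caffarelli-Silvestre \cite{CaS}, is
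\begin{equation}\label{eq:ex}
\begin{cases}
\mathrm{div}(t^{1-2\sigma}\nabla U)=0&\text{in }\B_2^+,\\
\dn U:=-\lim_{t\to0^+}t^{1-2\sigma}\pa_tU=u^p&\text{on }B_2\setminus\Lda,
\end{cases}
\end{equation}
where $u=U(\cdot,0)$. Solutions of \eqref{eq:ex} are weak solutions in $W^{1,2}_{loc}(t^{1-2\sigma})$ away from $\Lda$.

Jin-de Queiroz-Sire-Xiong \cite[Theorem 1.3]{JQSX} proved that if the fractional capacity $\capac_\sigma(\Lda)$ vanishes, then every nonnegative solution of \eqref{eq:ex} satisfies
\begin{equation}\label{eq:old}
u(x)\le C\,d(x)^{-\gamma}\quad\text{near }\Lda.
\end{equation}
They also proved symmetry of global singular solutions about a $k$-plane, and asymptotic symmetry of local solutions about a $k$-dimensional submanifold, for $k\le n-2\sigma$. Isolated singularities had been treated by Caffarelli-Jin-Sire-Xiong \cite{CJSX}; for their recent classification see \cite{JLiaoX,A+}. Singular solutions were constructed in \cite{ADGW,ACD}.

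Following Jin-Xiong \cite{JX}, Du-Yang \cite{DY} obtained \eqref{eq:old} for higher order equations with small singular sets. They also obtained it for an integral equation with a singular set of measure zero, but that equation holds across $\Lda$, which \eqref{eq:ex} need not do. The recent work \cite{DY26} on second order equations again assumes zero capacity. To our knowledge, the growth of solutions of \eqref{eq:ex} near sets of positive capacity has not been determined.

Our first theorem makes no assumption on $\Lda$. For $x\notin\Lda$ let $\omega^x_\Lda$ be the balayage of $\delta_x$ onto $\Lda$ for the kernel $|x|^{-N}$, and set
\[
g_\Lda(x)=1-\omega_\Lda^x(\Lda),\qquad H_\Lda(x)=\int|x-y|^{-N}d\omega^x_\Lda(y).
\]
Thus $1-g_\Lda$ is the capacitary potential of $\Lda$, and $H_\Lda$ is the Robin function of $\R^n\setminus\Lda$. We have $0<g_\Lda\le1$ and $H_\Lda\le d^{-N}$.

\begin{thm}\label{thm:upper}
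Let $U\not\equiv0$ be a nonnegative solution of \eqref{eq:ex}, and let $\kappa>0$ be its minimum on $\pa''\B_1^+$. There is $C$, depending only on $n$ and $\sigma$, such that
\begin{equation}\label{eq:new}
u(x)\le C\,d(x)^{-\gamma}+\frac C\kappa\Big(1+\frac{H_\Lda(x)}{g_\Lda(x)}\Big)\qquad\text{for }x\in B_{3/4}\setminus\Lda.
\end{equation}
\end{thm}

If $\capac_\sigma(\Lda)=0$, then $H_\Lda=0$ and we recover \eqref{eq:old}. The new term cannot be avoided. The case $\beta=\gamma$ of the next theorem identifies exactly the sets for which \eqref{eq:old} is true.

\begin{thm}\label{thm:iff}
Let $\gamma\le\beta<n+2-4\sigma$. The following are equivalent.
\begin{itemize}
\item[(i)] For every nonnegative solution of \eqref{eq:ex}, $d^\beta u$ is bounded in $B_1\setminus\Lda$.
\item[(ii)] For every solution of \eqref{eq:nl}, $d^\beta u$ is bounded in $B_1\setminus\Lda$.
\item[(iii)] $d^\beta H_\Lda/g_\Lda$ is bounded in $B_1\setminus\Lda$.
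\end{itemize}
\end{thm}

Where $\Lda$ is thick, the bound \eqref{eq:new} cannot be improved by any factor tending to zero.

\begin{thm}\label{thm:thick}
Let $x_j\notin\Lda$ satisfy $d_j:=d(x_j)\to0$ and $\inf_jd_j^NH_\Lda(x_j)>0$, and let $0<\va_j\to0$. Then \eqref{eq:nl} has a solution with
\[
\limsup_{j\to\infty}\ \frac{g_\Lda(x_j)}{\va_jH_\Lda(x_j)}\sup_{B_{d_j/4}(x_j)}u=\infty .
\]
\end{thm}

Call a rate \emph{optimal} if every solution obeys it and no rate of smaller order has this property. Call $\Lda$ \emph{porous} if there is $c>0$ such that every ball $B_r(z)$ with $z\in\Lda$, $r<1/4$ contains a point $x$ with $d(x)\ge cr$.

\begin{cor}\label{cor:rates}
\begin{itemize}
\item[(a)] For every $\Lda$, nonnegative solutions of \eqref{eq:ex} satisfy $u\le Cd^{-n}$ near $\Lda$. This rate is optimal for some $\Lda$. The optimal rate is $d^{-(n-\sigma)}$ for a closed ball, and $d^{-(n-1)}$ for a sphere if $\sigma>1/2$.
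\item[(b)] If $\Lda$ is porous, then \eqref{eq:old} holds for all solutions if and only if $\capac_\sigma(\Lda)=0$. If moreover $\capac_\sigma(\Lda)>0$, no bound $u\le Cd^{-\beta}$ with $\beta<n-2\sigma$ holds for all solutions.
\item[(c)] Every $\Lda$ can be enlarged, by adding a countable set, to a compact set for which \eqref{eq:old} holds for all solutions. Hence zero capacity is not necessary in general.
\end{itemize}
\end{cor}

The symmetry theorems of \cite{JQSX} leave out one case, $k=n-1$ with $\sigma>1/2$. Both fail there.

\begin{cor}\label{cor:sym}
Let $\sigma>1/2$. There is a positive solution of $(-\Delta)^\sigma u=u^p$ in $\R^n\setminus\R^{n-1}$ which is unbounded near $0$ and not even in $x_n$. If $\Lda$ is a smooth closed hypersurface with unit normal $\mathbf n$, there are a solution of \eqref{eq:nl}, points $z_j\in\Lda$ and $r_j\to0$ with $u(z_j+r_j\mathbf n)/u(z_j-r_j\mathbf n)\to\infty$.
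\end{cor}

\begin{rem}
For $\beta\ge n$ the three statements of Theorem \ref{thm:iff} always hold. So the equivalence covers every $\beta\ge\gamma$ when $\sigma\le1/2$. For $\sigma>1/2$ and $n+2-4\sigma\le\beta<n$, we prove that (iii) is sufficient, but we prove its necessity only in the situation of Theorem \ref{thm:thick}.
\end{rem}

The proof of Theorem \ref{thm:upper} uses blow up analysis and moving spheres \cite{LZhu,LZhang}, as in \cite{CJSX,JQSX}. Since $\Lda$ is no longer removable for supersolutions, we correct the comparison by the balayage of the Kelvin transform.

For the converse we let bubbles accumulate at $\Lda$. Each is held in balance by a negative measure on $\Lda$ and by finitely many towers of bubbles at points of $\Lda$. The towers and the reduction method come from Ao-DelaTorre-Gonz\'alez-Wei \cite{ADGW}. Balancing conditions go back to Schoen \cite{Schoen}, and the role of the Robin function is familiar from the Dirichlet problem \cite{BLR}. Accumulating bubbles were used in \cite{Tal,DY21} to produce large solutions of equations with a variable coefficient. For $\sigma=1$, Li-Zhang \cite{LiZ} recently combined gluing with pointwise estimates by potentials.

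The paper is arranged as follows. Section \ref{sec:pre} collects facts from potential theory. Section \ref{sec:upper} proves Theorem \ref{thm:upper}. Section \ref{sec:bal} finds points where a bubble can be balanced, and Section \ref{sec:glue} constructs the solutions. The remaining results are deduced in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Multiplying $u$ by a constant only changes the coefficient of $u^p$, so we are free to normalize. We scale Lebesgue measure on $\R^n$ so that $\int(1+|y|^2)^{-\gamma p}dy=1$. We put
\[
I\mu(X)=\int_{\R^n}|X-y|^{-N}d\mu(y),\qquad X\in\overline{\R^{n+1}_+},
\]
and scale the operators so that $(-\Delta)^\sigma If=\dn If=f$. The function $I\mu$ is the Poisson extension of its trace. On $\R^n$, \emph{harmonic} will mean $\sigma$-harmonic.

We use standard facts of Riesz potential theory \cite{Landkof,BH}. Let $Y_t$ be the isotropic $2\sigma$-stable process, and $T_K$ its hitting time of a compact set $K$. Then $\omega_K^x$ is the hitting distribution of $K$, and $g_K(x)=\mathbb P_x(T_K=\infty)=1-I\mu_K(x)$, where $\mu_K$ is the equilibrium measure. We have $I\omega^x_K\le|\cdot-x|^{-N}$, with equality at regular points of $K$, hence quasi everywhere on $K$. The Green potential is
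\[
G_K\mu=I\mu-R_KI\mu\ge0,\qquad\text{where }R_Kv(x)=\int v\,d\omega_K^x.
\]
Here $R_KI\mu$ is the potential of a measure on $K$, and $G_Kf(x)=c\,\mathbb E_x\int_0^{T_K}f(Y_t)dt$. A ball of radius $r$ centered at $z$ is hit from $x$ with probability at most $(r/|x-z|)^N$.

If $h\ge0$ on $\R^n$ is harmonic in $B_r(x)$, the Poisson formula gives
\begin{equation}\label{eq:harn}
\sup_{B_{r/2}(x)}\big(h+r|\nabla h|+r^2|\nabla^2h|\big)+\int\frac{r^{2\sigma}h(y)\,dy}{(r+|y-x|)^{n+2\sigma}}\le Ch(x).
\end{equation}
In particular, $g_K$ and the measures $\omega^y_K$ change by bounded factors as $y$ ranges over $B_{\dist(x,K)/2}(x)$. By the next lemma, so does $H_K$.

\begin{lem}\label{lem:H}
For $x,y\notin K$, $r>0$ and a Borel set $F$,
\begin{gather}
H_K(y)\ge c\,r^{-2N}\capac_\sigma(K\cap\overline B_r(y)),\label{eq:Hcap}\\
H_K(y)\ge\inf_{z\in F\cap K}\Big(\frac{|z-x|}{|z-y|}\Big)^{2N}\int_F|z-x|^{-N}d\omega_K^x(z).\label{eq:Hmove}
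\end{gather}
\end{lem}

\begin{proof}
The energy of $\omega_K^y$ is $H_K(y)$. If $\mu$ is a measure on $K$ with finite energy, then $I\mu(y)=\int I\omega^y_K\,d\mu$. Hence $I\mu(y)^2\le H_K(y)\int I\mu\,d\mu$ by the Cauchy-Schwarz inequality for energy. For \eqref{eq:Hcap}, let $\mu$ be the equilibrium measure of $K\cap\overline B_r(y)$. For \eqref{eq:Hmove}, let $\mu=\omega_K^x|_F$, whose energy is at most the integral in \eqref{eq:Hmove}.
\end{proof}

\begin{lem}\label{lem:g}
Let $\dist(x,K)\ge r$ and $L\ge1$.
\begin{itemize}
\item[(a)] $g_K\le CL^{2\sigma}g_K(x)$ in $B_{Lr}(x)$.
\item[(b)] If $\calO\subset B_{Lr}(x)$ is open and $\omega^x_K(\calO)\le cL^{-2\sigma}$, then $g_{K\setminus\calO}(x)\le2g_K(x)$.
\end{itemize}
Here $C$ and $c>0$ depend only on $n,\sigma$.
\end{lem}

\begin{proof}
The function $g_K$ is subharmonic in $\R^n$. Averaging the sub-mean value inequality over radii in $[Lr,2Lr]$ gives $g_K(y)\le C(Lr)^{2\sigma}\int g_K(z)(Lr+|z-y|)^{-n-2\sigma}dz$. Now (a) follows from \eqref{eq:harn}. The strong Markov property gives $g_{K\setminus\calO}(x)=g_K(x)+\int_\calO g_{K\setminus\calO}\,d\omega^x_K$. Applying (a) to $K\setminus\calO$ yields (b).
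\end{proof}

The following is a form of the boundary Harnack principle of Bogdan-Kulczycki-Kwa\'snicki \cite{BKK}, and we use their comparison with exit times.

\begin{lem}\label{lem:bhp}
Let $K,K'\subset B_1$ be compact sets which coincide in $B_{2r}(z)$, where $z\in B_1$ and $r\le1$. Let $f\ge0$. Then in $B_{r/2}(z)$,
\[
g_{K'}\le C_r\,g_K,\qquad G_{K'}f\le C_r\big(\|f\|_{L^1}+\sup\nolimits_{B_{2r}(z)}f\big)g_K.
\]
Moreover, in $B_1\setminus K$,
\begin{equation}\label{eq:univ}
H_K/g_K\le C\max\{H_K,H_K^{n/N}\}\le C\dist(\cdot,K)^{-n}.
\end{equation}
\end{lem}

\begin{proof}
Let $\tau$ be the exit time from $B_r(z)\setminus K$, and $e(x)=\mathbb E_x\tau$. For $v\ge0$ vanishing in $B_{3r/2}(z)$, the Ikeda-Watanabe formula \cite{IW} shows that $\mathbb E_xv(Y_\tau)$ is comparable to $e(x)\int v(y)|y-z|^{-n-2\sigma}dy$. Since $g_K\ge c$ outside $B_{10}$, we get $g_K\ge c\,e$. Apply Dynkin's formula to a cutoff function equal to $0$ in $B_{r/2}(z)$ and to $1$ outside $B_r(z)$. For $x\in B_{r/2}(z)$ this gives
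\begin{equation}\label{eq:exit}
\mathbb P_x(Y_\tau\notin B_r(z))\le Cr^{-2\sigma}e(x)\le Cr^{-2\sigma}g_K(x).
\end{equation}
The left side is at least $g_{K'}(x)$, which proves the first claim. Next,
\[
G_{K'}f(x)\le Ce(x)\sup\nolimits_{B_r(z)}f+\mathbb E_x\big[If(Y_\tau);\,Y_\tau\notin B_r(z)\big].
\]
Use \eqref{eq:exit} for the part of $If$ in $B_{3r/2}(z)$, where it is bounded, and the Ikeda-Watanabe formula for the rest. This proves the second claim.

Finally take $z=x$ and $r=\min\{1,(2H_K(x))^{-1/N}\}$. Then $\mathbb P_x(Y_\tau\in B_r(x))\le\omega_K^x(B_r(x))\le r^NH_K(x)\le1/2$. So \eqref{eq:exit} gives $g_K(x)\ge cr^{2\sigma}$, and \eqref{eq:univ} follows.
\end{proof}

For \eqref{eq:ex} we use the Harnack inequality and the local H\"older estimates for $U$, $\nabla_xU$ and $t^{1-2\sigma}\pa_tU$ from \cite{CS,JLX}. We also use the Liouville theorem of \cite{JLX}: the trace of a nontrivial nonnegative solution in $\R^{n+1}_+$ with no singular set is a bubble
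\[
w_{\xi,\epsilon}(y)=\epsilon^\gamma(\epsilon^2+|y-\xi|^2)^{-\gamma}.
\]
With our normalization, $I(w_{\xi,\epsilon}^p)=w_{\xi,\epsilon}$ and $\int w_{\xi,\epsilon}^p=\epsilon^\gamma$.

\section{Upper bound near an arbitrary compact set}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose not. Then there are $\Lda_j$, $U_j$ and $x_j\in B_{3/4}\setminus\Lda_j$ for which the quotient of $u_j(x_j)$ by the right side of \eqref{eq:new}, with $C=1$, tends to infinity. Balayages converge weakly along decreasing sequences of compact sets. So we may replace $\Lda_j$ by a small closed neighborhood. Then all its points are regular, and $I\mu_{\Lda_j}$ and $I\omega_{\Lda_j}^{x_j}$ are continuous on $\overline{\R^{n+1}_+}$. We drop the index $j$ except in $x_j$.

\emph{Step 1. Blow up.} Let $\bar x$ maximize $(d(x_j)/10-|x-x_j|)^\gamma u(x)$ over $\overline B_{d(x_j)/10}(x_j)$. Then $|\bar x|\le7/8$ and $u(\bar x)\ge u(x_j)$. Put
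\[
a=1/u(\bar x),\qquad\epsilon=a^{1/\gamma},\qquad W(X)=aU((\bar x,0)+\epsilon X).
\]
By assumption,
\begin{equation}\label{eq:small}
\epsilon/d(x_j)\to0,\qquad a/\kappa\to0,\qquad aH_\Lda(x_j)/(\kappa g_\Lda(x_j))\to0.
\end{equation}
The choice of $\bar x$ gives $W(0)=1$, and $W(\cdot,0)\le2^\gamma$ on balls whose radii tend to infinity. So a subsequence of $W$ converges locally uniformly to the extension $W^\infty$ of a bubble.

Write $W_\lda(X)=(\lda/|X|)^NW(\lda^2X/|X|^2)$, and similarly for other functions. Along a ray in $\R^n$, $|y|^\gamma W^\infty(y)$ is eventually strictly decreasing. Hence we can fix $\lda_0$ such that
\begin{equation}\label{eq:fail}
W^\infty_{\lda_0}(y)>W^\infty(y)\quad\text{for some }y\in\R^n\text{ with }\lda_0<|y|<2\lda_0.
\end{equation}
There is $C_1$, independent of $j$, with $W_\lda(X)\le C_1|X|^{-N}$ for $\lda\le\lda_0$ and $|X|\ge\lda$. Let $\mathcal D$ and $\tilde\Lda$ be the rescaled copies of $\B_1^+$ and $\Lda$, and put $\Theta_\lda=W-W_\lda$. On $\pa''\mathcal D$ we have $W\ge a\kappa$ and $W_\lda\le Ca^2$. So $\Theta_\lda\ge a\kappa/2$ there for large $j$.

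\emph{Step 2. A barrier.} Define
\[
\mathcal G(X)=\tfrac{a\kappa}2(1-I\mu_\Lda)((\bar x,0)+\epsilon X),\qquad h(X)=2^{N+1}C_1a^2\,I\omega_\Lda^{x_j}((\bar x,0)+\epsilon X).
\]
On $\tilde\Lda$ we have $\mathcal G=0$ and $h\ge2C_1|X|^{-N}$. By \eqref{eq:small} and \eqref{eq:harn}, $h(0)=o(\mathcal G(0))$.

For $R\ge4\lda_0$ let $V(y)=pC_1^{p-1}|y|^{-4\sigma}1_{\{|y|>R\}}$. Both $\sup IV$ and $\|V\|_{L^{n/2\sigma}}$ are $O(R^{-2\sigma})$. We have
\[
|X-y|^{-N}|y-z|^{-N}\le2^N|X-z|^{-N}\big(|X-y|^{-N}+|y-z|^{-N}\big),
\]
and $h$ is the potential of a positive measure. Hence $I(Vh)\le h/2$ for $R$ large, which we fix independently of $j$. Set
\[
\Psi=h+2I(Vh),\qquad f=\mathcal G-\Psi.
\]
Then $h\le\Psi\le2h$, and $\dn\Psi=2Vh\ge V\Psi$ off $\tilde\Lda$.

The distance from $0$ to $\tilde\Lda$ tends to infinity, and $\Psi$ is harmonic in $B_R$. By the Harnack inequality and \eqref{eq:harn}, $f>0$ in $\B_R^+$, and $f/\mathcal G(0)\to1$ uniformly on $\overline B_R$ and in $C^1(\overline B_{R/2})$. In particular $\pa_r(r^\gamma f)>0$ on $\overline B_{R/2}\setminus\{0\}$. So for large $j$ and all $\lda\le\lda_0$,
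\begin{equation}\label{eq:hopf}
(f-f_\lda)(y)\ge c_{j,\lda}(|y|-\lda)\quad\text{for }y\in\R^n,\ \lda\le|y|\le R,
\end{equation}
with $c_{j,\lda}>0$.

\emph{Step 3. Comparison.} Let $\lda\le\lda_0$, and suppose that
\begin{equation}\label{eq:ms}
\Theta_\lda(y)\ge0\quad\text{for }y\in\R^n,\ \lda\le|y|\le R.
\end{equation}
We claim that $\Theta_\lda\ge f-f_\lda$ in $\mathcal D\setminus\B^+_\lda$.

On the flat boundary off $\tilde\Lda$, we have $\dn\Theta_\lda=W^p-W_\lda^p\ge-V\Theta_\lda^-$. The function $\zeta=(-\Theta_\lda-\Psi)_+$ vanishes on $\pa''\B_\lda^+$ and on $\pa''\mathcal D$. It also vanishes near $\tilde\Lda$, where $-\Theta_\lda\le W_\lda<h$. So it is an admissible test function. Since $\Theta_\lda^-\le\Psi+\zeta$, the trace inequality gives
\[
\int t^{1-2\sigma}|\nabla\zeta|^2\le C\int V\zeta^2\le CR^{-2\sigma}\int t^{1-2\sigma}|\nabla\zeta|^2.
\]
As $R$ is large, $\zeta=0$. Therefore $\dn\Theta_\lda\ge-V\Psi\ge-2Vh=\dn(f-f_\lda)$.

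Now $(f-f_\lda-\Theta_\lda)_+$ vanishes on $\pa''\B_\lda^+$. It vanishes on $\pa''\mathcal D$, because $f_\lda>0$ and $f\le a\kappa/2$. It vanishes near $\tilde\Lda$, because $\mathcal G-h+C_1|X|^{-N}<0$ there. Testing with it proves the claim.

\emph{Step 4. Moving the spheres.} Since $W(\cdot,0)$ is positive and $C^1$ on $\overline B_R$, \eqref{eq:ms} holds for small $\lda$. The set of $\lda\in(0,\lda_0]$ for which it holds is closed. It is also open, by Step 3 and \eqref{eq:hopf}, because $\Theta_\lda(y)/(|y|-\lda)$ extends continuously in $(\lda,y)$ to $|y|=\lda$. So \eqref{eq:ms} holds for $\lda_0$. Letting $j\to\infty$ contradicts \eqref{eq:fail}.
\end{proof}

\section{Balanced sequences near a singular set}\label{sec:bal}

Let $x_j\notin\Lda$ converge to $z_\infty\in\Lda$, and write $d_j=d(x_j)$. We call the sequence \emph{balanced} if there are $c_0>0$, points $z_{j,1},\dots,z_{j,q}\in\Lda$ and measures $0\le\omega_j\le\omega_\Lda^{x_j}$ with the following properties.
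\begin{itemize}
\item[(B1)] The points $(z_{j,l}-x_j)/d_j$ converge to distinct points $y_l\in\R^n$, and the distance from $z_{j,l}$ to $\{z_\infty\}\cup\supp\omega_j$ is at least $c_0d_j$.
\item[(B2)] $H_j:=I\omega_j(x_j)\ge c_0H_\Lda(x_j)>0$.
\item[(B3)] The vectors $\frac{d_j}{H_j}\int\frac{y-x_j}{|y-x_j|^{N+2}}\,d\omega_j(y)$ converge to an interior point $\bar y$ of the convex hull of the points $y_l/|y_l|^2$.
\end{itemize}

\begin{prop}\label{prop:bal}
Let $x_j\in B_1\setminus\Lda$ and $d_j\to0$. Assume one of the following.
\begin{itemize}
\item[(a)] $\inf_jd_j^NH_\Lda(x_j)>0$.
\item[(b)] For some $\gamma\le\beta<n+2-4\sigma$, the functions $Q=d^\beta H_\Lda/g_\Lda$ and $Q'=d^{\max\{\beta,N\}}H_\Lda$ satisfy
\[
Q(x_j)\ge j,\qquad 2Q'(x_j)\ge\sup\{Q'(y):y\in B_1\setminus\Lda,\ Q(y)\ge j\}.
\]
\end{itemize}
Then for some $\xi\in B_{1/4}$, a subsequence of $x_j+d_j\xi$ is balanced.
\end{prop}

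\begin{proof}
Rescale by $y\mapsto(y-x_j)/d_j$. Let $\tilde\omega_j$ be the image of $\omega_\Lda^{x_j}$, and consider the probability measures
\[
\pi_j=(d_j^NH_\Lda(x_j))^{-1}|y|^{-N}\tilde\omega_j.
\]
Along a subsequence, $x_j\to z_\infty$, the rescaled sets converge locally to a closed set $\Lda_\infty\subset\{|y|\ge1\}$, and $\pi_j\to\pi$ weakly on $\R^n\cup\{\infty\}$. We may also assume $(z_\infty-x_j)/d_j\to y_*\in\R^n\cup\{\infty\}$. Hyperplanes will be counted as spheres. We first prove two facts.
\begin{itemize}
\item[(P1)] If one side of a sphere $S$ contains at most one point of $\Lda_\infty$, then $\pi(S\cap S')=0$ for every sphere $S'\ne S$. Here $S\cap S'$ is taken in $\R^n$.
\item[(P2)] If $\pi(\{\infty\})>0$, then $\Lda_\infty$ meets every half space.
\end{itemize}
In case (a), $\pi_j\le C|y|^{-N}\tilde\omega_j$. So $\pi$ has no mass at infinity and has finite energy. The set $S\cap S'$ has dimension at most $n-2<N$, so it is polar. Both facts follow.

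Consider case (b), and suppose (P1) fails. For small $r$, a covering argument gives $\zeta\in S\cap S'$, in a fixed bounded set, with $\pi(B_r(\zeta))\ge cr^{n-2}$. Let $y$ be the point at distance $r$ from $\zeta$ along the normal, on the side named in (P1). Then $r\le\dist(y,\Lda_\infty)\le2r$. Put $x_j'=x_j+d_jy$. By \eqref{eq:Hmove} and Lemma \ref{lem:g}(a), for large $j$,
\[
d(x_j')\ge rd_j/2,\qquad H_\Lda(x_j')\ge cr^{n-2-2N}H_\Lda(x_j),\qquad g_\Lda(x_j')\le Cg_\Lda(x_j),
\]
with $c,C$ independent of $r$. Note that $\max\{\beta,N\}<n+2-4\sigma=2N-n+2$. So for small $r$ we get $Q(x_j')\ge Q(x_j)$ and $Q'(x_j')>2Q'(x_j)$, contrary to (b).

Suppose (P2) fails. Since $\pi_j(\{|y|>L\})\le L^{-N}/(d_j^NH_\Lda(x_j))$, we must have $d_j^NH_\Lda(x_j)\to0$. For large $L$ choose $y$ with $|y|=L$ and $\dist(y,\Lda_\infty)\ge L/2$. Put $x_j'=x_j+d_jy$ and $\calO=B_{2Ld_j}(x_j)$. Then $\omega_\Lda^{x_j}(\calO)\le(2Ld_j)^NH_\Lda(x_j)\to0$. By \eqref{eq:harn} and Lemma \ref{lem:g}(b), for large $j$,
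\[
g_\Lda(x_j')\le g_{\Lda\setminus\calO}(x_j')\le Cg_{\Lda\setminus\calO}(x_j)\le2Cg_\Lda(x_j).
\]
Also $H_\Lda(x_j')\ge c\,\pi(\{\infty\})H_\Lda(x_j)$, by \eqref{eq:Hmove} with $F=\R^n\setminus\calO$. The constants do not depend on $L$, and $d(x_j')\ge Ld_j/3$. This again contradicts (b).

We now choose $\xi$, a finite set $Z\subset\Lda_\infty\setminus\{y_*\}$ and a set $F$ at positive distance from $Z$.

\emph{Case 1: $\pi(\{\infty\})>0$.} By (P2), $\Lda_\infty\setminus\{y_*\}$ meets every half space. So it has a finite subset $Z$ whose convex hull has $0$ as an interior point. The same then holds for the inverted points $y/|y|^2$, $y\in Z$. Take $\xi=0$ and $F=\{|y|>L\}$. The mean of $y/|y|^2$ over $F$ with respect to $\pi_j$ has length at most $1/L$. For large $L$ it therefore lies well inside the inverted hull.

\emph{Case 2: $\pi(\{\infty\})=0$.} By (P1), isolated points of $\Lda_\infty$ carry no mass. So $\pi$ lives on the closure $\Lda'$ of $\Lda_\infty\setminus\{y_*\}$. For $\xi\in B_{1/4}$ write $y^\xi=(y-\xi)/|y-\xi|^2$, and let $\bar y_\xi$ be the mean of $y^\xi$ with respect to $|y|^N|y-\xi|^{-N}d\pi$.

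Suppose $\bar y_\xi$ is not interior to the convex hull of $\{y^\xi:y\in\Lda'\}$. Take a supporting hyperplane at $\bar y_\xi$ and invert it. We obtain a sphere $S_\xi$ through $\xi$ which carries $\pi$, and one side of which misses $\Lda'$. If this happened both for $0$ and for some $\xi\notin S_0$, then $\pi$ would live on $S_0\cap S_\xi$, contrary to (P1).

So we can fix $\xi$ and a finite set $Z\subset\Lda_\infty\setminus\{y_*\}$ such that $\bar y_\xi$ is interior to the hull of $\{y^\xi:y\in Z\}$. By moving slightly those points of $Z$ which are not isolated in $\Lda_\infty$, we can make $\pi(Z)$ as small as we wish. A fixed ball around $\bar y_\xi$ stays inside the hull. Let $F$ be the complement of a small neighborhood of $Z$, with $\pi(\pa F)=0$. The mean taken over $F$ is then still an interior point.

In both cases, choose $z_{j,l}\in\Lda$ whose rescalings converge to the points of $Z$. Let $\omega_j$ be $c\,\omega_\Lda^{x_j}$ restricted to $x_j+d_jF$, with $c$ so small that $\omega_j\le\omega_\Lda^{x_j+d_j\xi}$. Then (B1)--(B3) hold for a subsequence of $x_j+d_j\xi$.
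\end{proof}

\section{Construction of large solutions}\label{sec:glue}

\begin{prop}\label{prop:glue}
Let $x_j$ be balanced, and let $a_j>0$ satisfy
\begin{equation}\label{eq:aj}
a_j/d_j^\gamma\to0,\qquad a_jH_\Lda(x_j)/g_\Lda(x_j)\to\infty.
\end{equation}
Then \eqref{eq:nl} has a solution such that, along a subsequence, $u(x_j)\ge1/(4a_j)$, while $a_ju\to0$ uniformly on $\{y:\ d_j/2\le|y-x_j|\le3d_j,\ d(y)\ge d_j/2\}$.
\end{prop}

The proof occupies this section. Note that $H_\Lda(x_j)\to\infty$, by \eqref{eq:aj} and \eqref{eq:univ}.

\subsection{Making room for the towers}

Fix $L\ge3$ and a small $\rho_*<\min\{c_0/2,1/8\}$ such that, for large $j$, the set $\calO_j=\bigcup_lB_{\rho_*d_j}(z_{j,l})$ is a disjoint union contained in $B_{Ld_j}(x_j)$. We claim that, after passing to a subsequence, the compact set $K=\Lda\setminus\bigcup_j\calO_j$ satisfies
\begin{equation}\label{eq:K}
a_jH_j/g_K(x_j)\to\infty,\qquad I(\omega_j|_{\Lda\setminus K})(x_j)=o(H_j).
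\end{equation}

Choose the terms inductively, and let $\Lda^j=\Lda\setminus(\calO_1\cup\dots\cup\calO_j)$. The set $\calO_j$ is hit from $x_j$ with probability $O(\rho_*^N)$, and $\Lda^{j-1}$ coincides with $\Lda$ near $z_\infty$. If $\rho_*$ is small and $x_j$ is close to $z_\infty$, Lemmas \ref{lem:g}(b) and \ref{lem:bhp} give
\[
g_{\Lda^j}(x_j)\le2g_{\Lda^{j-1}}(x_j)\le C_{j-1}\,g_\Lda(x_j).
\]
Here $C_{j-1}$ depends only on the earlier terms. Likewise, the earlier sets $\calO_i$ contribute at most $C_{j-1}$ to $H_j$, and $\calO_j$ contributes nothing. By \eqref{eq:aj} we can choose $x_j$ so far along the sequence that $C_{j-1}$ is harmless. Finally, a later set $\calO_i$ is hit from $x_j$ with probability $O((d_i/d_j)^N)$. So its effect on $g_K(x_j)$ and $H_j$ can be made arbitrarily small. This proves \eqref{eq:K}.

We replace $\omega_j$ by $\omega_j|_K$, which preserves (B1)--(B3). The set $K$ stays fixed when we pass to further subsequences.

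\subsection{One bubble}

For $w=w_{\xi,\epsilon}$ let $Z_0=\epsilon\pa_\epsilon w$ and $Z_i=\epsilon\pa_{\xi_i}w$, $1\le i\le n$. Then $I(pw^{p-1}Z_i)=Z_i$. Let $\|\cdot\|_*$ be the norm of $L^{n/\sigma}(w^{p+1}dy)$.

\begin{lem}\label{lem:one}
Given $M\ge1$, there are $\delta,C>0$ with the following property. Let $\Omega$ be measurable, and let $|b|\le Mw$ on $\Omega$. Put $m=|b|$ on $\Omega$ and $m=w$ elsewhere, and assume $\|m/w\|_*\le\delta$. Then there is a function $\phi$ such that, with
\[
F=1_\Omega(w+\phi+b)_+^p,\qquad c_i=\int FZ_i,
\]
the following hold.
\begin{itemize}
\item[(a)] If all $c_i$ vanish, then $w+\phi=IF$.
\item[(b)] $|\phi|\le CI(w^{p-1}m)$, and $|\phi|\le C\|m/w\|_*\,w\le w$.
\item[(c)] $\big|c_i-p\int_\Omega w^{p-1}Z_ib\big|\le C\int w^{p-2}(m+|\phi|)^2|Z_i|$.
\end{itemize}
For fixed $w$, the function $\phi/w\in L^\infty$ and the numbers $c_i$ are continuous under convergence of $(1_\Omega,1_\Omega b)$ in measure with respect to $w^{p+1}dy$.
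\end{lem}

\begin{proof}
Under stereographic projection, $\K\psi=w^{-1}I(w^p\psi)$ becomes the operator on $S^n$ with kernel $c|\zeta-\zeta'|^{-N}$. Its eigenvalue on spherical harmonics of degree $k$ is
\[
\frac{\Gamma(k+\gamma)\,\Gamma(n-\gamma)}{\Gamma(k+n-\gamma)\,\Gamma(\gamma)}.
\]
This equals $1/p$ only for $k=1$, and that eigenspace is spanned by the $Z_i/w$; compare \cite{DPS}. Let $\Pi$ be the projection onto its orthogonal complement, and $\mathcal T=(1-p\K)^{-1}\Pi\K$.

The operator $\K$ maps $L^{n/\sigma}$ to $L^\infty$, and the kernel of $\K^2$ is at most $C$ times that of $\K$. For large $k$, $\K^k\mathcal T$ maps $L^1$ to $L^\infty$. Iterating $\mathcal T=\Pi\K+p\K\mathcal T$, we find that $|\mathcal Te|\le C\K|e|$ pointwise.

Let $e(\psi)=1_\Omega(1+\psi+b/w)_+^p-1-p\psi$. For $\|\psi\|_\infty\le\delta_0\le1$,
\[
|e(\psi)-p1_\Omega b/w|\le C(m/w+|\psi|)^2,\qquad|\pa_\psi e|\le C(m/w+\delta_0).
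\]
If $\delta_0$ and then $\delta$ are small, $\psi\mapsto\mathcal Te(\psi)$ is a contraction of this ball. Let $\phi=w\psi$, where $\psi$ is the fixed point. Then $\psi=\Pi\psi$ and $\psi-p\K\psi=\Pi\K e(\psi)$, so $c_i=\int w^pZ_i\,e(\psi)$. This gives (a) and (c). Also $|\psi|\le C\K(m/w)+C\delta_0\K|\psi|$, and iteration gives (b). Continuity holds because the contraction is uniform.
\end{proof}

\subsection{The clusters}

We put a cluster of bubbles at each point of a subsequence, relabelled $x_j$. For the $j$-th cluster we choose, in this order:
\begin{itemize}
\item a constant $M_j$, depending only on the earlier clusters;
\item the term $x_j$;
\item a radius $r_j<\min\{r_{j-1}/8,\rho_*d_j\}$, where $r_0=1$.
\end{itemize}
The symbol $o(1)$ denotes a quantity that becomes as small as we wish when $x_j$ is taken far along the sequence and then $r_j$ is taken small. It is uniform in all the unknowns below, in the level $k$ of a tower, and in all later choices. A constant is \emph{fixed} if it does not depend on $j$. Other constants may depend on the earlier clusters.

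When working on the $j$-th cluster, we rescale $y\mapsto(y-x_j)/d_j$ and multiply functions by $d_j^\gamma$. We write $z_l$, $\omega$, $g$ for the rescaled $z_{j,l}$, $\omega_j$, $g_K$, where $\omega$ has the same mass as $\omega_j$. We set
\[
a=a_j/d_j^\gamma,\qquad\epsilon=a^{1/\gamma},\qquad H=d_j^NH_j\le1,\qquad E=aH,\qquad\eta=aE.
\]
Then $a=o(1)$. By \eqref{eq:K} and Lemma \ref{lem:g}(a),
\begin{equation}\label{eq:gsmall}
\sup\nolimits_{B_L}g=o(E).
\end{equation}

\emph{The main bubble} is $w=w_{0,\epsilon}$. In the original coordinates we call it $w_j$.

\emph{The towers.} By (B3), there are a fixed $\delta_1>0$ and affine functions $t_l(s)$, positive on $\mathcal S=\{(s_0,s')\in\R\times\R^n:|s_0|\le\delta_1,\ |s'|\le\delta_1\}$, such that
\begin{equation}\label{eq:tl}
\sum_lt_l(s)\,(1,y_l/|y_l|^2)=(1,\bar y)+s.
\end{equation}
Let $\theta>0$ be a small fixed constant and $A$ a large one, chosen below in this order. The cluster has one parameter $s\in\mathcal S$. The tower at $z=z_l$ has parameters $\lda_k\in[1/A,A]$ and $\tau_k\in\overline B_{1/2}$ for $k\ge1$. Suppressing $l$, set
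\begin{gather*}
\lda_0=\theta t_l(s)|z|^N,\qquad\alpha_0=1/a,\qquad\alpha_{k+1}=\eta\lda_k\alpha_k,\\
\epsilon_k=\alpha_k^{1/\gamma},\qquad\rho_k=(\alpha_k\alpha_{k+1})^{1/N}.
\end{gather*}
Thus $\alpha_1=\lda_0E$ and $\rho_0^N=\lda_0H$, and $\rho_0<\rho_*/2$ if $\theta$ is small. For $k\ge1$, the $k$-th bubble of the tower is $v_k=w_{z+\epsilon_k\tau_k,\epsilon_k}$. Its \emph{region} is $\mathcal A_k=\{\rho_k<|y-z|\le\rho_{k-1}\}$. We call $\overline B_{\rho_0}(z)$ the tower ball.

\emph{The main region.} In the original coordinates, let $D_1=\R^n$ and
\[
D_j=\{y\in B_{r_{j-1}/4}(z_\infty):\ w_j\ge2^{-j}r_{j-1}\,g_K\},\qquad j\ge2.
\]
By \eqref{eq:gsmall}, we may assume $D_j\supset B_{Ld_j}(x_j)$. We may also assume
\begin{equation}\label{eq:off}
w_j\le C2^{-j}r_{j-1}(1+|y|)^{-N}\quad\text{outside }D_j,
\end{equation}
with $C$ fixed. The region $\Omega_j$ of $w_j$ is $D_j$ minus the tower balls of the $j$-th cluster and minus all later $D_i$. It contains $B_{d_j/2}(x_j)$. The regions of all the bubbles partition $\R^n$, up to a countable subset of $\Lda$.

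\emph{The unknown densities.} Let $\iota$ run over all bubbles $w_\iota=w_{\xi_\iota,\epsilon_\iota}$, with regions $\Omega_\iota$. If $\iota$ belongs to the $j$-th cluster, let
\[
f_\iota(y)=1_{\Omega_\iota}(y)\,w_\iota^p(y)\,\varphi_\iota\Big(\frac{y-\xi_\iota}{\epsilon_\iota}\Big),\qquad0\le\varphi_\iota\le(M_j+2)^p,\quad\|\varphi_\iota-1\|_*\le\delta_j'.
\]
The norm here is that of $w_{0,1}$, and $\delta'_j=o(1)$ is chosen below. We write $f_j$ for the density of the main bubble. With $K_j=K\cap\overline B_{r_j}(z_\infty)$, define
\begin{equation}\label{eq:ansatz}
u_j=\sum_{\iota\text{ in cluster }j}G_{K_j}f_\iota-\theta a_jG_{K_j}\omega_j,\qquad u=\sum_ju_j,\qquad b_\iota=u-If_\iota.
\end{equation}

\subsection{Bounds for all values of the unknowns}

The complement of $\Omega_\iota$ has measure $o(1)$ for $w_\iota^{p+1}dy$. So H\"older's inequality gives
\begin{equation}\label{eq:If}
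If_\iota=(1+o(1))w_\iota\ \text{ uniformly},\qquad\|f_\iota-w_\iota^p\|_{L^1}=o(\epsilon_\iota^\gamma).
\end{equation}
Since $K_j\subset\Lda$, we have $G_{K_j}\delta_y\ge G_{K_j}\omega_\Lda^y$. For $y\in B_{d_j/2}(x_j)$ we have $\omega_\Lda^y\ge c\,\omega_j$, and $f_j$ has mass at least $a_j/2$ in this ball. Hence $G_{K_j}f_j\ge c\,a_jG_{K_j}\omega_j$. We take $\theta$ so small that the first inequality below holds:
\begin{equation}\label{eq:uj}
u_j\ge\tfrac12G_{K_j}f_j\ge0,\qquad u_j\le C_0w_j\ \text{ outside the tower balls of cluster }j.
\end{equation}
The second holds with a fixed $C_0$, since $\sum_kv_k\le C\alpha_1|y-z|^{-N}$ and $\alpha_1\rho_0^{-N}=a$.

In $B_{r_{j-1}}(z_\infty)$, the densities of the earlier clusters are bounded, and the earlier sets $K_i$ coincide with $K$. So Lemma \ref{lem:bhp} gives $\Gamma_j$, depending only on those clusters, with
\begin{equation}\label{eq:early}
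\sum_{i<j}u_i\le\Gamma_j\,g_K\quad\text{in }B_{r_{j-1}/4}(z_\infty).
\end{equation}
By \eqref{eq:off} and \eqref{eq:uj}, the later clusters satisfy
\begin{equation}\label{eq:late}
\sum_{i>j}u_i\le Cr_j(1+|y|)^{-N}\quad\text{outside }\bigcup_{i>j}D_i.
\end{equation}
Finally, consider the terms $R_{K_j}If_\iota$ and $R_{K_j}I\omega_j$ in \eqref{eq:ansatz}. On $B_{d_j/2}(x_j)$ and on the tower balls their sum is $O(r_j^N)$, with a constant known before $r_j$ is chosen. They and \eqref{eq:late} are therefore negligible there.

We now use the rescaled coordinates, and write $m$ as in Lemma \ref{lem:one}.

\emph{Tower bubbles.} For the tower at $z$, let $h=u-\sum_kIf_k$, where $f_k$ is the density of $v_k$. Then $h=h^+-h^-$, with $h^-=\theta aG_{K_j}\omega+R_{K_j}\sum_kIf_k$. Both $h^\pm$ are nonnegative on $\R^n$. They are harmonic in $B_{\rho_0}(z)$, since this ball misses $K$ and all other regions. By \eqref{eq:gsmall} and \eqref{eq:If}--\eqref{eq:late},
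\begin{equation}\label{eq:h}
h^\pm\le Ca\ \text{ in }B_{\rho_0}(z),\qquad h(z)\ge ca,
\end{equation}
with fixed $c,C$ independent of $A$. Put
\[
\mu_0=\lda_0h(z)/a,\qquad\mu_k=\lda_k(1+|\tau_k|^2)^{-\gamma}\quad(k\ge1).
\]
Fix $A$ so that $\mu_0\in[4/A,A/4]$ always.

Let $b$ and $m$ belong to $v_k$. On $\mathcal A_k$, both $|h|$ and the larger bubbles of the tower are $O(1/\alpha_{k-1})$, and the smaller bubbles are $O(\alpha_{k+1}|y-z|^{-N})$. Each of these two quantities is at most $Cv_k$ on $\mathcal A_k$. Off $\mathcal A_k$, their sum is at least $cv_k$. Pass to the coordinates $y=z+\epsilon_kx$ and multiply by $\alpha_k$. Then
\begin{equation}\label{eq:tower}
m\le C\min\{v_k,\ \eta(1+|x|^{-N})\},\qquad b=\eta\big(\mu_{k-1}+\lda_k|x|^{-N}+o(1)\big),
\end{equation}
where $C$ is fixed and the expansion is locally uniform in $x\ne0$. The expansion follows from \eqref{eq:If}. For $k=1$ we also use $|\nabla h|\le Ca/\rho_0$ near $z$, from \eqref{eq:harn}, and $\epsilon_1/\rho_0=o(1)$.

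\emph{The main bubble.} Now let $b$ and $m$ belong to $w$. By \eqref{eq:uj}--\eqref{eq:late} and the definition of $D_j$,
\[
|b|\le(C_0+3+2^j\Gamma_j/r_{j-1})\,w\quad\text{on }\Omega_j.
\]
We take $M_j$ larger than this constant and the one in \eqref{eq:tower}.

Write $b=b^+-b^-$, with $b^-=\theta aG_{K_j}\omega+R_{K_j}If_j$. Both $b^\pm$ are nonnegative, and harmonic in $B_{1/2}$. By \eqref{eq:gsmall}, \eqref{eq:early} and \eqref{eq:late}, the other clusters contribute $o(E)$ at $0$, and $b^\pm(0)\le CE$. By \eqref{eq:If}, the tower at $z_l$ has mass $(1+o(1))\theta Et_l(s)|z_l|^N$, concentrated at $z_l$. So (B3), \eqref{eq:tl} and \eqref{eq:harn} give
\begin{equation}\label{eq:jet}
\big(b(0),\nabla b(0)/N\big)=\theta E\,(s+o(1)).
\end{equation}
We also have
\begin{equation}\label{eq:tail}
\|b\|_{C^2(B_{1/4})}+\int\frac{m\,dy}{(1+|y|)^{n+2\sigma}}\le CE.
\end{equation}
Indeed, \eqref{eq:harn} bounds the first term and the integral over $\Omega_j$. Off $\Omega_j$ we have $m=w$, and there are four contributions.
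\begin{itemize}
\item The tower balls give $O(a\rho_0^n)=O(E)$.
\item The later sets $D_i$ give a negligible amount, as $r_j$ is small.
\item In $B_{r_{j-1}/4}(z_\infty)\setminus D_j$ we have $w\le g$. This part gives $o(E)$, by \eqref{eq:harn} and \eqref{eq:gsmall}.
\item The exterior of $B_{r_{j-1}/4}(z_\infty)$ gives $O(ad_j^n)$. This is $o(E)$, because $H_j\to\infty$.
\end{itemize}

\subsection{The fixed point}

By \eqref{eq:tower} and \eqref{eq:tail}, $\|m/w_\iota\|_*=o(1)$ for every bubble of the cluster. For this it is enough that $\delta_j'$ be below a fixed constant. So Lemma \ref{lem:one} applies to each $(w_\iota,\Omega_\iota,b_\iota)$. It yields $\phi_\iota$, $F_\iota$ and $c_\iota=(c_0,c')\in\R\times\R^n$.

Let $\hat\varphi_\iota$ equal $F_\iota/w_\iota^p$ on $\Omega_\iota$ and $1$ elsewhere, in the coordinates of the bubble. Then $0\le\hat\varphi_\iota\le(M_j+2)^p$ and $\|\hat\varphi_\iota-1\|_*\le C\|m/w_\iota\|_*$. We choose $\delta_j'=o(1)$ above this bound. Consider the map
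\[
\varphi_\iota\mapsto\hat\varphi_\iota,\qquad s\mapsto\operatorname{Proj}(s-c_\iota),\qquad(\lda_k,\tau_k)\mapsto\operatorname{Proj}\big((\lda_k,\tau_k)+c_\iota\big).
\]
In the last two formulas, $\iota$ is respectively the main bubble and $v_k$. The symbol Proj is the nearest point projection onto the parameter set.

Give the $\varphi_\iota$ the weak topology. The set of all unknowns is then a countable product of compact, convex, metrizable sets, and our map sends it into itself. The map is continuous. Indeed, if the unknowns converge, the sets $\Omega_\iota$ converge in measure, and the potentials of each $f_\iota$ converge pointwise and boundedly. The masses of the $f_\iota$ are uniformly summable, so each $b_\iota$ converges in $L^1_{loc}$. Then Lemma \ref{lem:one} applies. By the Schauder-Tychonoff theorem there is a fixed point.

At the fixed point, $F_\iota=f_\iota$. If $c_\iota=0$, then $w_\iota+\phi_\iota=If_\iota$, and hence
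\begin{equation}\label{eq:solved}
f_\iota=u^p\quad\text{in }\Omega_\iota.
\end{equation}
If $c_0$ or $c'$ is nonzero, then the corresponding parameter lies on the boundary of its interval or ball, and its increment is an outward normal. We exclude this.

\subsection{The main bubble is balanced}

Let $r=\epsilon+|y|$ and $\beta_0=|b(0)|/E\le C$. We use
\[
w^{p-1}\le C\epsilon^{2\sigma}r^{-4\sigma},\qquad w^{p-1}|Z_0|\le Ca\epsilon^{2\sigma}r^{-n-2\sigma},\qquad|Z_i|\le C\epsilon w/r\quad(i\ge1).
\]
Also $p\int w^{p-1}Z_0=\gamma a$ and $p\int w^{p-1}Z_iy_i=\epsilon a$. Expand $b$ to first order in $B_{1/4}$, and use parity and \eqref{eq:tail}. Since $\sigma<1$, we get
\begin{align*}
p\int_{\Omega_j}w^{p-1}Z_0b&=\gamma a\,b(0)+O(aE\epsilon^{2\sigma}),\\
p\int_{\Omega_j}w^{p-1}Z_ib&=\epsilon a\,\pa_ib(0)+o(\epsilon aE).
\end{align*}

Next, $m\le CE(\beta_0+r^\sigma)$ in $B_{1/4}$. Moreover $I(w^{p-1})\le C$, $I(w^{p-1}r^\sigma)\le C\epsilon^\sigma$ and $I((1+|y|)^{-n-2\sigma})\le C(1+|y|)^{-N}$. So Lemma \ref{lem:one}(b) and \eqref{eq:tail} give
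\[
m+|\phi|\le CE(\beta_0+r^\sigma)\ \text{ in }B_{1/8},\qquad\int\frac{m+|\phi|}{(1+|y|)^{n+2\sigma}}\,dy\le CE.
\]
Consider the error in Lemma \ref{lem:one}(c). Outside $B_{1/8}$ we use $m+|\phi|\le Cw$. This part contributes $O(aE\epsilon^{2\sigma})$ to $c_0$ and $O(aE\epsilon^{1+2\sigma})$ to $c'$. Inside $B_{1/8}$ we use $E\le a$, together with $\int_{B_1}w^{p-1}=o(1)$ and $\int_{B_1}w^{p-1}r^{2\sigma}=O(\epsilon^{2\sigma})$. Thus
\begin{equation}\label{eq:c0}
c_0=\gamma a\,b(0)+O(aE\epsilon^{2\sigma})+o(aE\beta_0^2).
\end{equation}
By \eqref{eq:jet}, $c_0=\gamma\theta aE(s_0+o(1))$. So $-c_0$ points inward when $|s_0|=\delta_1$, and therefore $c_0=0$.

Now \eqref{eq:c0} gives $\beta_0\le C\epsilon^{2\sigma}\le Cr^\sigma$. The contribution of $B_{1/8}$ to the error in $c'$ is then at most
\[
C\epsilon aE\int_{B_1}\epsilon^{2\sigma}r^{-1-2\sigma}dy=o(\epsilon aE),
\]
because $n\ge2$. Hence $c'=N\theta\epsilon aE(s'+o(1))$, and $c'=0$ as before.

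\subsection{The towers are balanced}

Work in the coordinates of \eqref{eq:tower}. By dominated convergence, $\int v_k^{p-1}m^2=o(\eta)$. By Lemma \ref{lem:one}(b),
\[
\int v_k^{p-1}\phi^2\le o(1)\int v_k^p|\phi|\le o(1)\int v_k^pm=o(\eta).
\]
We have $p\int v_k^{p-1}Z_i|x|^{-N}=Z_i(0)$. So Lemma \ref{lem:one}(c) and \eqref{eq:tower} give
\[
\frac{c_0}{\gamma\eta}=\mu_{k-1}-\frac{\lda_k(1-|\tau_k|^2)}{(1+|\tau_k|^2)^{\gamma+1}}+o(1),\qquad\frac{c'}{\gamma\eta}=-\frac{2\lda_k\tau_k}{(1+|\tau_k|^2)^{\gamma+1}}+o(1).
\]
The vector $c'$ points inward when $|\tau_k|=1/2$. Hence $c'=0$ and $\tau_k=o(1)$ for all $k$, and
\begin{equation}\label{eq:step}
c_0=\gamma\eta\,(\mu_{k-1}-\lda_k+o(1)).
\end{equation}
It follows that $c_0=0$ for $v_k$ whenever $\mu_{k-1}\in[2/A,A/2]$. In particular this holds for $k=1$, and $\lda_1=\mu_0+o(1)$.

The errors in \eqref{eq:step} could accumulate along the tower. A conservation law prevents this. Suppose $c_\iota=0$ for $v_1,\dots,v_k$. By \eqref{eq:solved}, $(-\Delta)^\sigma u=u^p$ in $\{\rho_k<|y-z|<\rho_0\}$. Let $U$ be the extension of $u$. The Pohozaev integral of \cite{CJSX},
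\[
P(\rho)=\int_{\pa''\B_\rho^+(z)}t^{1-2\sigma}\Big(\gamma U\pa_\rho U-\frac\rho2|\nabla U|^2+\rho|\pa_\rho U|^2\Big)+c_{n,\sigma}\,\rho\int_{\pa B_\rho(z)}u^{p+1},
\]
is therefore constant for $\rho_k<\rho<\rho_0$.

For $1\le i\le k$, \eqref{eq:If}, \eqref{eq:h} and \eqref{eq:harn} show that
\[
\alpha_i\,u(z+\rho_ix)=1+|x|^{-N}+o(1),
\]
locally uniformly in $x\ne0$ and in $L^1((1+|x|)^{-n-2\sigma}dx)$. For $1<|x|<4$, this function solves the equation with the coefficient $(\rho_i/\epsilon_i)^{2\sigma}=o(1)$ in front of the nonlinearity. By the local estimates recalled in Section \ref{sec:pre}, its extension is close to $1+|X|^{-N}$ on $\pa''\B_2^+$. So are the derivatives $\nabla_x$ and $t^{1-2\sigma}\pa_t$. For $1+|X|^{-N}$, the first integral in $P$ equals $P_*=-\gamma N\int_{\pa''\B_1^+}t^{1-2\sigma}\ne0$. Hence
\[
P(2\rho_i)=\alpha_i^{-2}\rho_i^N(P_*+o(1))=\eta\lda_i(P_*+o(1)).
\]
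Comparing $i=1$ with $i=k$ gives $\lda_k=\lda_1+o(1)$, uniformly in $k$. So $\mu_k\in[2/A,A/2]$, and $c_\iota=0$ for $v_{k+1}$. By induction, all $c_\iota$ vanish.

\begin{proof}[End of the proof of Proposition \ref{prop:glue}]
By \eqref{eq:ansatz} and \eqref{eq:solved}, $u$ equals $I(u^p)$ plus the potential of a finite signed measure on $K$. A compact subset of $\R^n\setminus\Lda$ meets finitely many regions, so $u$ is locally bounded off $\Lda$. By \eqref{eq:uj}, $u>0$ outside each $K_j$, hence outside $\{z_\infty\}$. Thus $u$ is smooth off $\Lda$ and solves \eqref{eq:nl}.

By \eqref{eq:If} and \eqref{eq:uj}, $u(x_j)\ge1/(4a_j)$. The set in the proposition lies in $\Omega_j$. There $a_ju\le(M_j+2)a_jw_j\le CM_ja^2=o(1)$.
\end{proof}

\section{Sharpness and applications}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:upper} shows that (iii) implies (i), for every $\beta\ge\gamma$. Taking extensions shows that (i) implies (ii).

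Suppose (iii) fails. The function $Q'$ of Proposition \ref{prop:bal} is bounded, since $H_\Lda\le d^{-N}$. So we can choose $x_j$ as in case (b) of that proposition, and $d_j\to0$ by \eqref{eq:univ}. Replacing $x_j$ by $x_j+d_j\xi$ changes $d$, $g_\Lda$ and $H_\Lda$ by bounded factors. We thus get a balanced sequence with $Q(x_j)\to\infty$. The numbers $a_j=d_j^\beta Q(x_j)^{-1/2}$ satisfy \eqref{eq:aj}. Proposition \ref{prop:glue} gives a solution with $d_j^\beta u(x_j)\ge Q(x_j)^{1/2}/4$ along a subsequence. So (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
By Proposition \ref{prop:bal}(a), a subsequence of $x_j+d_j\xi$ is balanced. Apply Proposition \ref{prop:glue} to it, with
\[
a_j=\frac{d_j^Ng_\Lda(x_j)}{\max\{\va_j^{1/2},d_j^{\gamma/2}\}}.
\]
These numbers satisfy \eqref{eq:aj}, and $H_\Lda(x_j)\le d_j^{-N}$. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
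(a) The bound $u\le Cd^{-n}$ follows from Theorem \ref{thm:upper} and \eqref{eq:univ}. Let $\Lda$ be a closed ball, or a sphere with $\sigma>1/2$. By \eqref{eq:Hcap}, $H_\Lda$ is comparable to $d^{-N}$ near $\Lda$. For the ball, $g_\Lda$ is comparable to $d^\sigma$, by Riesz's formula for the equilibrium potential \cite{Landkof}. For the sphere, the equilibrium measure is uniform, and direct integration shows that $g_\Lda$ is comparable to $d^{2\sigma-1}$. Theorems \ref{thm:upper} and \ref{thm:thick} give the stated rates.

For the rate $d^{-n}$, let $\Lda=\overline B_{1/4}\setminus\bigcup_{j\ge1}B_{d_j}(x_j)$, with $x_j=2^{-j-2}e_1$ and $d_j=8^{-j}/100$. Then $H_\Lda(x_j)\ge cd_j^{-N}$ by \eqref{eq:Hcap}. Since $g_\Lda=0$ a.e. on $\Lda$, the Poisson formula in $B_{d_j}(x_j)$ gives
\[
g_\Lda(x_j)\le Cd_j^{2\sigma}\Big(1+\sum_{i\ne j}d_i^n|x_i-x_j|^{-n-2\sigma}\Big)\le Cd_j^{2\sigma}.
\]
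So Theorem \ref{thm:thick} applies, with $H_\Lda(x_j)/g_\Lda(x_j)\ge cd_j^{-n}$.

(b) Suppose all solutions satisfy $u\le Cd^{-\beta}$, where $\gamma\le\beta<N$. By Theorem \ref{thm:iff}, $H_\Lda\le Cd^{-\beta}$. Porosity and \eqref{eq:Hcap} give $\capac_\sigma(\Lda\cap\overline B_r(z))\le Cr^{2N-\beta}$ for $z\in\Lda$. As $2N-\beta>N$, the Wiener series converges at every point of $\Lda$. So every point is irregular, and $\capac_\sigma(\Lda)=0$ by Kellogg's theorem \cite{Landkof}. The converse is \eqref{eq:old}.

(c) Choose a countable set $Z$, contained in a small neighborhood of $\Lda$ and accumulating only on $\Lda$, such that $\dist(x,\Lda\cup Z)\le d(x)^{n/\gamma}$ for $x$ near $\Lda$. Since $Z$ is polar, adding it changes neither $H_\Lda$ nor $g_\Lda$. By \eqref{eq:univ}, $H_\Lda/g_\Lda\le Cd^{-n}\le C\dist(\cdot,\Lda\cup Z)^{-\gamma}$. Apply Theorem \ref{thm:upper}.
\end{proof}

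\begin{proof}[Proof of Corollary \ref{cor:sym}]
Let $\Lda$ be a smooth closed hypersurface, or a closed disc in $\R^{n-1}$ centered at $0$. Choose $x_j$ approaching a point of $\Lda$ (the center, for the disc) along the normal. Since $N<n-1$, surface measure has finite energy, and \eqref{eq:Hcap} gives $H_\Lda(x_j)\ge cd_j^{-N}$. By Proposition \ref{prop:bal}(a), we may move the points slightly and assume that they form a balanced sequence.

Apply Proposition \ref{prop:glue} with $a_j=d_j^{3\gamma/2}$. Let $x_j'$ be the reflection of $x_j$ in its nearest point on $\Lda$. Then $|x_j'-x_j|=2d_j$ and $d(x_j')=d_j$. Hence $u(x_j)\to\infty$ and $u(x_j')/u(x_j)\to0$ along a subsequence. Both statements follow.
\end{proof}

\end{document}
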